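# Efficient representation of spin chains without localization using tensor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two layers of unitaries acting on blocks of $\ell$ sites are believed to diagonalize a spin chain approximately when it is fully many-body localized. We prove that localization is not needed. For the random-field Heisenberg chain on $N$ sites, at any nonzero disorder strength, we construct such a network whose approximate l-bits have total squared commutator $O(N/\ell^2)$ with the Hamiltonian. Its approximate eigenstates have mean energy variance $O(N/\ell^3)$. No assumption on integrals of motion or level statistics is made. The same bounds hold for the clean XX chain, where we show that both are optimal. Up to a factor $\ln^2\ell$, they hold for general nearest-neighbor chains with weakly and randomly modulated bonds. Slower light cones give faster convergence, and a logarithmic light cone of any width gives a stretched exponential. The network is found without variational optimization, at a cost linear in $N$ and polynomial in $2^\ell$.

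## I. Introduction

Many-body localization (MBL) is the failure of a disordered interacting system to thermalize [1,2]. A fully localized chain has a complete set of commuting quasi-local integrals of motion, called l-bits [3]. For strongly disordered chains, their existence has been derived from an unproved assumption on level statistics [4–6]. Unconditional results concern special distributions of couplings [6] or rare localized stretches of the chain [7]. For the random-field Heisenberg chain the question remains open.

The l-bit picture suggests encoding all eigenstates in one shallow circuit [8]. Wahl, Pal and Simon [9] proposed two layers of $\ell$-site unitaries, optimized by minimizing the commutators of the approximate l-bits with the Hamiltonian. They argued that the error decays exponentially in $\ell$ in the localized phase, and supported this numerically. In the delocalized phase they observed power laws for $\ell\le8$, with exponents $-1.3$ and $-1.9$. Later rigorous work on such circuits takes the l-bits as given [10,11].

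Much less is known without localization. Single operators on $\ell$ sites with commutator $O(1/\ell)$ can be obtained from smooth energy profiles or by time averaging [12,13]. Single states of small energy variance can be obtained by filtering [14]. Neither method gives a complete commuting set or an orthonormal basis. Rounding to commuting Hamiltonians [15] needs terms that almost commute from the start. To our knowledge, the only general guarantee for the network has come from diagonalizing isolated blocks. This gives a variance $O(N/\ell)$ and a commutator sum $O(N)$, which does not decrease with $\ell$.

In this work we improve both bounds by a factor $\ell^2$ for the model of Ref. [9], at every nonzero disorder strength. Thus even a thermalizing chain has a complete set of exactly commuting, strictly local l-bits with commutators of order $1/\ell$. More generally, we obtain commutators of order $1/T$ once $\ell$ exceeds, by logarithmic factors, the distance that information travels in time $T$.

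The main step is to find a local subspace, containing a fixed fraction of all states, in which the chain is cut in two up to an error $O(1/T)$. We then repeat this on neighboring windows until almost every state is cut somewhere. The proof uses four known ideas: the locality of evolution across a cut [16], Gaussian matrices as a source of isometries [17], intrinsic freeness [18], and the Bravyi–Vyalyi form of commuting Hamiltonians [19].

Section II introduces the models and the dynamical properties we need. Sections III and IV describe the network and the figure of merit. Section V contains the construction and the upper and lower bounds, and Sec. VI concludes. The technical proofs are in the appendices.

## II. Model and its dynamics

We consider $N$ spins-1/2 with open boundaries,

$$H=\sum_{j=1}^{N-1}h_j+\sum_{j=1}^N b_j ,\tag{1}$$

where $h_j$ acts on sites $j,j+1$ and $b_j$ on site $j$. The terms are traceless and have operator norm at most 1, which fixes the unit of energy. They are statistically independent, and nonrandom terms are allowed. We write $H_I$ for the sum of the terms inside an interval $I$, and $\mathbb E$ for the disorder average. We apply our results to three families.

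**(a) Random-field chains.** The $h_j$ are nonrandom and conserve the total $S^z$. The fields are $b_j=\omega_jS^z_j$, with $\omega_j$ uniform in $[-W,W]$ and $W>0$. The Heisenberg chain has $h_j=J\,\mathbf S_j\cdot\mathbf S_{j+1}$.

**(b) The XX chain.** Here $h_j=S^x_jS^x_{j+1}+S^y_jS^y_{j+1}$ and $b_j=0$.

**(c) Modulated chains.** Here $h_j=\lambda_jk_j$ and $b_j=0$, with $\lambda_j$ uniform in $[1-\delta,1]$ for any fixed $0<\delta\le1/2$. The $k_j$ are arbitrary nonrandom terms and may include fields. We only require that each contains a two-site Pauli string with a coefficient of modulus at least $\kappa>0$.

Let $\overline{\rm tr}$ be the normalized trace and $\|O\|_2^2=\overline{\rm tr}\,O^\dagger O$. For a map between different spaces we normalize by the dimension of the target. The positive constants $C,c$ may change from line to line. They may depend on $W,\delta,\kappa$, but never on $N$, $\ell$ or $T$.

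The first property we need is a light cone. We call $r$ a *light-cone radius for time $T$* if

$$\mathbb E\,\big\|[e^{iH_It}\sigma_je^{-iH_It},\sigma_k]\big\|_2\le T^{-20}\tag{2}$$

for all intervals $I$, all $|t|\le T$, and all Pauli matrices on sites $j,k\in I$ with $|j-k|\ge r$. The Lieb–Robinson bound [20] states that the operator norm of this commutator is at most $Ce^{v|t|-|j-k|}$, with absolute constants $C,v$. Hence $r=CT$ always works.

The second property is the absence of revivals. For a set of sites $\Lambda\subset I$, define

$$\Phi_{\Lambda,I}(s)=\big\|\overline{\rm tr}_\Lambda\, e^{-iH_Is}\big\|_2^2=4^{-|\Lambda|}\sum_{\mathcal P}\overline{\rm tr}\big(\mathcal P(s)\mathcal P\big).\tag{3}$$

The sum runs over Pauli strings on $\Lambda$, evolved with $H_I$. The equality holds because averaging over conjugation by these strings implements the normalized partial trace.

We call an integer $\mu$ *admissible for $T$* if three conditions hold:

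1. $\ln^2T\le\mu\le T^2$.
2. $r=\lfloor\mu/4\rfloor$ is a light-cone radius for time $T$.
3. For every interval $M$ of $\mu$ sites, and its extension $\Omega$ by $r+1$ sites on each side,

$$\mathbb E\,\Phi_{M,\Omega}(s)\le T^{-12}\qquad\text{for } \mu^{-1/4}/20\le|s|\le T.\tag{4}$$

These conditions can be verified for our models, as we do in Appendix B.

**Lemma 1.** *There is a constant $C$ such that the following holds for all large $T$.*

*(i) For families (a) and (b), $\mu=\lceil CT\rceil$ is admissible.*

*(ii) For families (a) and (c), $\mu=\lceil C(\rho_T\ln T+\ln^4T)\rceil$ is admissible whenever $\rho_T=O(T)$ is a light-cone radius for time $T$.*

## III. Tensor network ansatz

Let $\ell$ be even and let $N$ be a multiple of $\ell$. The network of Ref. [9] is

$$\tilde U=\Big(\bigotimes_x u_{x,2}\Big)\Big(\bigotimes_x u_{x,1}\Big).\tag{5}$$

The $u_{x,1}$ act on consecutive blocks of $\ell$ sites. Each $u_{x,2}$ acts on the $\ell$ sites centered on a boundary between two blocks. There are no ancillas, and we impose no symmetry on the gates. The columns of $\tilde U$ are the approximate eigenstates, and $\tilde\tau_j=\tilde U\sigma^z_j\tilde U^\dagger$ are the approximate l-bits.

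We first identify Hamiltonians that this network diagonalizes exactly. For $\ell\ge48$, set $m=\lfloor\ell/24\rfloor$ and divide the chain into *cells* of between $m$ and $2m$ sites. The interior of a cell consists of all its sites but the first and last.

Following Ref. [19], we call a Hermitian operator on a cell *split* if the interior has an orthogonal decomposition $\bigoplus_\nu\mathcal L_\nu\otimes\mathcal R_\nu$ in which the operator equals $\bigoplus_\nu(H^L_\nu+H^R_\nu)$. Here $H^L_\nu$ acts on the first site and $\mathcal L_\nu$, while $H^R_\nu$ acts on $\mathcal R_\nu$ and the last site.

**Lemma 2.** *Let $H'$ be the sum of one split operator per cell and the bonds between cells. Then a network (5) diagonalizes $H'$.*

*Proof.* In each cell, a first gate maps the computational basis to a basis of product vectors adapted to the decomposition. For fixed sector labels, $H'$ is a sum of terms on disjoint tensor factors. There is one factor per junction of cells, made of $\mathcal R_\nu$, two boundary sites and $\mathcal L_{\nu'}$, and one at each end of the chain. We diagonalize each junction term by a unitary controlled by $\nu$ and $\nu'$, and absorb the end terms into the outermost junction gates. The junction gates commute and act on two cells each. The result is a circuit of three layers with gates of width at most $\ell/6$.

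Now mark every gate that straddles a boundary between $\ell$-site blocks. Recursively, mark every later gate that overlaps a marked one. The unmarked gates can be applied first, and each lies inside a block. They form the $u_{x,1}$. The marked gates lie within $\ell/2$ sites of a block boundary and form the $u_{x,2}$. ∎

## IV. Figure of merit

We use the sum of commutator norms of Ref. [9], divided by $2^N$,

$$f=\frac12\sum_{j=1}^N\|[H,\tilde\tau_j]\|_2^2 .\tag{6}$$

We also use the energy variance $\Delta H^2$ averaged over all approximate eigenstates [8].

To compare the two, expand $\tilde U^\dagger H\tilde U=\sum_{\mathcal P}c_{\mathcal P}\mathcal P$, and let $n_{\mathcal P}$ count the factors $\sigma^x$ and $\sigma^y$ in $\mathcal P$. Then

$$\Delta H^2=\sum_{n_{\mathcal P}>0}|c_{\mathcal P}|^2,\qquad f=2\sum_{\mathcal P}n_{\mathcal P}|c_{\mathcal P}|^2 .$$

Every string that occurs lies within three consecutive blocks. Therefore

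$$2\,\Delta H^2\le f\le 6\ell\,\Delta H^2 .\tag{7}$$

Suppose that $\tilde U$ diagonalizes $H'$ and that $H-H'=\sum_{\rm cells}R$, with each $R$ supported in its cell. The traceless parts of the different $R$ are orthogonal, and constants are diagonal. Hence

$$\Delta H^2\le\sum_{\rm cells}\|R\|_2^2 .\tag{8}$$

It thus suffices to approximate the Hamiltonian of each cell by a split operator.

## V. Analytical results

### A. Construction method

Let $\mu$ be admissible for $T$, and let $r=\lfloor\mu/4\rfloor$. A *unit* consists, from left to right, of an outer site, a collar $A$ of $r+1$ sites, a core $M$ of $\mu$ sites, a collar $B$ of $r+1$ sites, and another outer site. For large $T$ it has at most $2\mu$ sites. Put $\Omega=AMB$. Let $H_L$ and $H_R$ be the Hamiltonians of the parts of the unit to the left and right of $M$.

**Lemma 3.** *Let $T$ exceed an absolute constant. With probability at least $1/2$ over the terms in the unit, there are an integer $d'\ge2^\mu/64$, a diagonal Hamiltonian $\hat E$ on $\mathbb C^{d'}$, and an isometry*

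$$\mathcal J:\mathcal H_A\otimes\mathbb C^{d'}\otimes\mathcal H_B\to\mathcal H_\Omega$$

*such that, with $H_0=H_L+\hat E+H_R$,*

$$\|H_{\rm unit}\mathcal J-\mathcal JH_0\|_2\le C/T .\tag{9}$$

The proof is in Appendix A. The range of $\mathcal J$ contains at least $1/64$ of all states. Within it, the core is replaced by a classical label, and the two sides do not interact.

Write $P=\mathcal J\mathcal J^\dagger$ and $Q=1-P$, and define

$$H'_{\rm unit}=\mathcal JH_0\mathcal J^\dagger+QH_{\rm unit}Q .$$

This operator commutes with $P$. With $\mathcal D=H_{\rm unit}\mathcal J-\mathcal JH_0$, we have

$$H_{\rm unit}-H'_{\rm unit}=\mathcal D\mathcal J^\dagger+(Q\mathcal D\mathcal J^\dagger)^\dagger ,$$

so the difference has 2-norm at most $C/T$. For realizations where the lemma fails, we set $P=0$ and $H'_{\rm unit}=H_{\rm unit}$.

We now try several units in succession. Later units are rarely needed, so they can be less accurate. Let $\theta=(127/128)^{1/4}$ and $T_a=\theta^aT$, and let $n$ be the number of integers $a\ge0$ with $T_a\ge\sqrt T$.

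**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $T\ge C$, and let $\mu_a$ be admissible for $T_a$, for $0\le a<n$. If $\ell\ge C\sum_a\mu_a$, then each realization of $H$ has a network (5) such that*

$$\mathbb E\,\Delta H^2\le\frac{CN}{\ell T^2},\qquad \mathbb E f\le\frac{CN}{T^2}.\tag{10}$$

*Proof.* Starting at the left end of a cell, place $n\ge2$ adjacent units with parameters $(\mu_a,T_a)$. Denote their operators by $H_a,H_a',P_a,Q_a$, and put $Q_{<a}=Q_0\cdots Q_{a-1}$. Write $H_{\rm cell}=H_{\rm rest}+\sum_aH_a$. The projectors act trivially on the outer sites, so they commute with $H_{\rm rest}$.

Let $h$ be the bond between the first two units, and define

$$H'_{\rm cell}=H_{\rm rest}+\sum_a\big[Q_{<a}H'_a+(1-Q_{<a})H_a\big]-Q_{<n}h .\tag{11}$$

Every term commutes with every $Q_{<k}$. For $a\ge k$, this is because $H_a$ and $H'_a$ are supported away from $Q_{<k}$. For $a<k$, it follows from $[H'_a,Q_a]=0$ and $(1-Q_{<a})Q_{<k}=0$.

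Thus $H'_{\rm cell}$ preserves the mutually orthogonal ranges of $Q_{<a}P_a$ and of $Q_{<n}$, which together span the space. On the range of $Q_{<a}P_a$ it equals

$$H_{\rm rest}+\sum_{k<a}H'_k+\mathcal J_aH_{0,a}\mathcal J_a^\dagger+\sum_{k>a}H_k .$$

After we fix a basis state of the label of unit $a$, both this subspace and this operator separate into a left part and a right part. On the range of $Q_{<n}$ they separate at the deleted bond $h$. Hence $H'_{\rm cell}$ is split.

The error is

$$R=\sum_aQ_{<a}(H_a-H'_a)+Q_{<n}h .$$

The two factors in each product have disjoint supports, so their 2-norms multiply. The units are independent and $\mathbb E\,\overline{\rm tr}\,Q_a\le127/128$, so $\mathbb E\|Q_{<a}\|_2^2\le\theta^{4a}$. Minkowski's inequality gives

$$\big(\mathbb E\|R\|_2^2\big)^{1/2}\le\sum_a\theta^{2a}\frac{C}{\theta^aT}+\theta^{2n}\le\frac CT .$$

There are at most $48N/\ell$ cells. Lemma 2 and Eqs. (7) and (8) complete the proof. ∎

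The construction is also an algorithm. Each isometry is the polar part of an explicit Gaussian matrix. When the unit is good in the sense of Appendix A, a draw satisfies Eq. (9) with probability above $1/2$, and this can be checked directly. All other steps are linear algebra on at most $\ell$ sites. The expected cost is therefore linear in $N$ and polynomial in $2^\ell$. The local minima encountered in Ref. [9] do not arise.

### B. Scaling with the block length

With Lemma 1(i), the sum in Theorem 1 is geometric and is $O(T)$. We may therefore take $T=c\ell$. For bounded $\ell$, the estimates below hold trivially with $\tilde U=1$.

**Corollary 1.** *For random-field chains at every $W>0$, and for the XX chain, there are networks with*

$$\mathbb Ef\le \frac{CN}{\ell^{2}},\qquad\mathbb E\,\Delta H^2\le \frac{CN}{\ell^{3}}.\tag{12}$$

With Lemma 1(ii), a light-cone radius $O(T^{1/z})$ makes the sum $O(T^{1/z}\ln T)$. A radius $O(\ln^kT)$ makes it $O(\ln^{k+2}T+\ln^5T)$.

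**Corollary 2.** *Consider a chain of family (a) or (c).*

*If it has light-cone radii $O(T^{1/z})$ with $z\ge1$, there are networks with*

$$\mathbb Ef\le CN\Big(\frac{\ln\ell}{\ell}\Big)^{2z}.$$

*The case $z=1$ holds unconditionally.*

*If it has light-cone radii $O(\ln^kT)$, there are networks with*

$$\mathbb Ef\le CN\exp\big(-c\,\ell^{1/\max(k+2,\,5)}\big).$$

*In both cases the bound on $\mathbb E\,\Delta H^2$ is smaller by a factor $\ell$. The constants also depend on the assumed light cone.*

The last statement applies to the localized phase. It assumes no l-bits and places no restriction on the width of the light cone.

Corollary 1 also bears on the interpretation of numerical data. A decay of the optimized $f$ as $\ell^{-2}$ is no evidence for localization, since it is guaranteed at every disorder strength. The exponents $-1.3$ and $-1.9$ of Ref. [9] cannot describe the unrestricted optimum at large $\ell$. Our constants are too large to give quantitative predictions for $\ell\le8$.

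### C. Comparison to lower bounds

The relation between accuracy and light cone in Theorem 1 has a converse.

**Proposition 1.** *For every Hamiltonian (1), every network (5), and any choice of Pauli matrices,*

$$\sum_j\|[\sigma_j(t),\sigma_{j+7\ell}]\|_2^2\le C\ell t^2\,\Delta H^2 .\tag{13}$$

*Proof.* Write $\tilde U^\dagger H\tilde U=H_{\rm diag}+H_{\rm off}$. The operator $\tilde U^\dagger\sigma_j\tilde U$ is supported within distance $3\ell/2$ of $j$. The strings in $H_{\rm diag}$ commute and have diameter below $3\ell$. Under $H_{\rm diag}$ the operator therefore stays within distance $9\ell/2$ of $j$, and it commutes with $\tilde U^\dagger\sigma_{j+7\ell}\tilde U$.

Let $R_j$ be the sum of the strings of $H_{\rm off}$ that meet this region. By Duhamel's formula, the full evolution differs from the diagonal one by at most $2|t|\,\|R_j\|_2$. The commutator in Eq. (13) is thus at most $4|t|\,\|R_j\|_2$. Each string occurs in at most $13\ell$ of the $R_j$, so $\sum_j\|R_j\|_2^2\le13\ell\,\Delta H^2$. ∎

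Suppose that commutators at distance $7\ell$ reach order one by time $T$ at a finite fraction of the sites. Then $\Delta H^2\ge cN/(\ell T^2)$, which has the same form as Eq. (10). In particular, the variance bound in Eq. (12) is optimal for every chain in which operators spread ballistically in this sense.

For the XX chain we prove in Appendix C that both bounds are optimal.

**Theorem 2.** *For the XX chain with $\ell\ge4$ and $N\ge C\ell$, every network (5) has*

$$f\ge \frac{cN}{\ell^2},\qquad\Delta H^2\ge \frac{cN}{\ell^3}.$$

## VI. Conclusions and outlook

We have shown that the two-layer network approximately diagonalizes disordered chains whether or not they are localized. For the random-field Heisenberg chain, both standard figures of merit obey unconditional bounds at every nonzero disorder strength. The exponents are attained by the XX chain, and they improve when the light cone is slower.

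These bounds concern commutators and variances. They do not imply a large overlap with exact eigenstates, which is not expected in a thermal phase. They do control dynamics. By the proof of Proposition 1, $H_{\rm diag}$ reproduces the evolution of single-site operators with a mean squared error $O(t^2/T^2)$, averaged over sites and disorder.

Three questions remain. In the localized phase we obtain a stretched exponential rather than the exponential rate anticipated in Ref. [9]. Condition (4) fails for chains with exact revivals, and we do not know whether Eq. (12) holds for every nearest-neighbor chain. Finally, our cuts are one-dimensional, so higher dimensions require a different construction.

## Appendix A: Construction of the isometry

We prove Lemma 3. Let $d=2^\mu$, $s_0=\mu^{-1/4}/20$ and $H_c=H_A+H_B$. Let $V_{\rm in}$ be the sum of the two bonds joining $M$ to the collars, and $V_{\rm out}$ the sum of the two bonds joining the collars to the outer sites. Define

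$$U(t)=e^{-iH_\Omega t}e^{iH_ct},\qquad V_{\rm in}(t)=e^{-i(H_c+H_M)t}V_{\rm in}e^{i(H_c+H_M)t}.$$

### 1. Good units

Set

$$\eta_1=\int_{s_0\le|s|\le T}\Phi_{M,\Omega}(s)^{1/2}ds,\qquad \eta_2=\int_{-T/2}^{T/2}\|[V_{\rm out},V_{\rm in}(t)]\|_2\,dt .$$

Equation (4) gives $\mathbb E\eta_1\le2T^{-5}$.

Any bond can be written as $\sum_{a=0}^3\sigma^a\otimes o_a$ with $\|o_a\|\le1$, where the Pauli matrix acts on a chosen one of its two sites. The commutator in $\eta_2$ thus reduces to nine end-to-end Pauli commutators in each collar. Equation (2) gives $\mathbb E\eta_2\le18T^{-19}$.

We call the unit *good* if $\eta_1\le8T^{-5}$ and $\eta_2\le72T^{-19}$. By Markov's inequality this has probability at least $1/2$. From now on we fix a good unit.

The unitary $U(t)e^{iH_Mt}$ is generated by $V_{\rm in}(t)$, and $V_{\rm out}$ commutes with $H_M$. Duhamel's formula therefore gives

$$\|[V_{\rm out},U(t)]\|_2\le\eta_2\qquad(|t|\le T/2).\tag{A1}$$

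### 2. Energy filters

Let $g(t)=\sqrt{2/T}\cos(\pi t/T)$ for $|t|\le T/2$, and $g(t)=0$ otherwise. Then $\int g^2=1$ and $\int g'^2=\pi^2/T^2$. For $E\in(2\pi/T)\mathbb Z$, define

$$K_E=\int g(t)e^{iEt}U(t)\,dt,\qquad G_E=\overline{\rm tr}_M K_E^\dagger K_E,\qquad\varrho_E=\overline{\rm tr}\,G_E .$$

Parseval's identity gives

$$\sum_EK_EK_E^\dagger=T,\qquad\sum_E\varrho_E=T.\tag{A2}$$

Applied to the derivative of $gU$, it gives

$$\frac1T\sum_EE^2\varrho_E=\frac{\pi^2}{T^2}+\|H_M+V_{\rm in}\|_2^2\le16\mu .$$

Here we used that $H_M+V_{\rm in}$ has $2\mu+1$ traceless terms, each overlapping at most five of them.

By Chebyshev's inequality, the energies with $|E|>8\sqrt\mu$ carry at most a quarter of the total weight $T$. There are at most $3\sqrt\mu\,T$ other energies. Those among them with $\varrho_E<1/(12\sqrt\mu)$ carry at most another quarter. Hence the set

$$\mathcal E=\{E:\ |E|\le8\sqrt\mu,\ \ \varrho_E\ge1/(12\sqrt\mu)\}$$

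satisfies $\sum_{E\in\mathcal E}\varrho_E\ge T/2$.

Next we show that $G_E$ is close to a multiple of the identity. With $\Theta(s)=\overline{\rm tr}_MU(s)$,

$$G_E=\iint g(t)g(t+s)\,e^{iEs}\,e^{-iH_ct}\Theta(s)e^{iH_ct}\,dt\,ds .$$

We have $0\le\int g(t)g(t+s)\,dt\le1$ and $\|\Theta(s)\|_2^2=\Phi_{M,\Omega}(s)$. Moreover, $\|U(s)-e^{-iH_Ms}\|\le2|s|$ implies $\|\Theta(s)-\overline{\rm tr}\,\Theta(s)\|\le4|s|$.

Subtract the trace and split the integral at $|s|=s_0$. For $E\in\mathcal E$ this gives $G_E/\varrho_E=1+Z_E^<+Z_E^>$, with Hermitian terms obeying

$$\|Z_E^<\|\le\frac{4s_0^2}{\varrho_E}<\frac18,\qquad\|Z^>_E\|_2\le12\sqrt\mu\,\eta_1 .$$

Let $\Gamma_E$ be the spectral projector of $G_E/\varrho_E$ onto $[3/4,5/4]$. In every normalized eigenvector outside its range, the expectation of $Z_E^>$ exceeds $1/8$ in modulus. Therefore

$$\overline{\rm tr}(1-\Gamma_E)\le64\|Z_E^>\|_2^2\le C\mu T^{-10}.\tag{A3}$$

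### 3. A Gaussian intertwiner

For each $E\in\mathcal E$, introduce $\lfloor d\varrho_E/(16T)\rfloor$ labels $\alpha$ with energy $E_\alpha=E$. Let $\hat E=\sum_\alpha E_\alpha|\alpha\rangle\langle\alpha|$. For large $T$, the total number $d'$ of labels satisfies

$$\frac d{64}\le \frac d{32}-3\sqrt\mu\,T\le d'\le \frac d{16}.$$

Draw independent complex Gaussian vectors $\phi_\alpha\in\mathcal H_M$ with $\mathbb E_\phi|\phi_\alpha\rangle\langle\phi_\alpha|=1/d$, and set

$$X=\sum_\alpha\varrho_{E_\alpha}^{-1/2}K_{E_\alpha}|\phi_\alpha\rangle\langle\alpha| .\tag{A4}$$

By the definition of $G_E$ and by Eq. (A2),

$$\mathbb E_\phi X^\dagger X=\bigoplus_\alpha \frac{G_{E_\alpha}}{\varrho_{E_\alpha}},\qquad\mathbb E_\phi XX^\dagger\le\frac1{16}.\tag{A5}$$

Integration by parts shows that $H_{\rm unit}X-XH_0$ has the form (A4), with $K_E$ replaced by

$$K'_E=\int e^{iEt}\Big(-ig'(t)U(t)+g(t)[V_{\rm out},U(t)]\Big)dt .$$

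Parseval's identity and Eq. (A1) then give

$$\mathbb E_\phi\|H_{\rm unit}X-XH_0\|_2^2\le\frac1{16T}\sum_E\|K_E'\|_2^2\le\frac18\Big(\frac{\pi^2}{T^2}+\eta_2^2\Big).\tag{A6}$$

### 4. The smallest singular value

We use the following theorem of Bandeira, Boedihardjo and van Handel (Ref. [18], Sec. 2.1). Let $Y=Y_0+\sum_kg_kY_k$, with Hermitian $D\times D$ matrices $Y_k$ and independent real standard Gaussians $g_k$. Let $Y_{\rm free}$ be obtained by replacing the $g_k$ with a free semicircular family. Put

$$\sigma^2=\Big\|\sum_{k\ge1}Y_k^2\Big\|,\qquad v^2=\sup_{{\rm tr}F^\dagger F\le1}\sum_{k\ge1}|{\rm tr}\,Y_kF|^2 .$$

Then, with probability at least $1-e^{-t^2}$, every eigenvalue of $Y$ lies within

$$C\big[(v\sigma)^{1/2}(\ln D)^{3/4}+vt\big]\tag{A7}$$

of the spectrum of $Y_{\rm free}$. The constant $C$ is universal.

Let $\hat X$ be the restriction of $X$ to the range of $\Gamma=\bigoplus_\alpha\Gamma_{E_\alpha}$. Write $\hat X=\sum_k\xi_kA_k$ with standard complex Gaussians $\xi_k$. By Eq. (A5),

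$$\tfrac34\le\sum_kA_k^\dagger A_k\le\tfrac54,\qquad\sum_kA_kA_k^\dagger\le\tfrac1{16}.$$

We apply the theorem to

$$Y=\begin{pmatrix}0&\hat X^\dagger\\ \hat X&-1\end{pmatrix}.$$

Here $\sigma^2\le5/4$ and $\ln D\le2\mu$. The parameter $v^2$ is the largest value of ${\rm tr}|\sum_kz_kA_k|^2$ over complex unit vectors $z$. Different labels have orthogonal domains, $\|K_E\|^2\le T$, and the collars have joint dimension $4^{r+1}$. Thus

$$v^2\le12\sqrt\mu\;T\,4^{r+1}2^{-\mu}\le48\sqrt\mu\;e^{\sqrt\mu}\,2^{-\mu/2}.$$

With $t=2$, the distance (A7) tends to zero as $T\to\infty$.

In the free model, $\xi_k$ becomes $l_k+l_k'^\dagger$, where the $l_k,l'_k$ are creation operators on a full Fock space. These are isometries with mutually orthogonal ranges. Consequently, $\sum_k A_k\otimes l_k$ is bounded below by $\sqrt{3/4}$, and $\sum_k A_k\otimes l_k'^\dagger$ has norm at most $1/4$. It follows that

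$$\hat X_{\rm free}^\dagger\hat X_{\rm free}\ge\big(\sqrt{3/4}-1/4\big)^2>0.379 .$$

By a Schur complement, a number $y\ne-1$ lies in the spectrum of $Y$ exactly when $y(y+1)$ lies in that of $\hat X^\dagger\hat X$. The same holds in the free model. So $Y_{\rm free}$ has no spectrum in $(-1,0.29)$. A singular value of $\hat X$ below $1/2$ would give $Y$ an eigenvalue in $[0,0.21)$. For large $T$, this is excluded with probability at least $1-e^{-4}$.

We combine this with Markov's inequality for Eq. (A6). With probability above $1/2$, both of the following hold:

- $\|H_{\rm unit}X-XH_0\|_2\le C/T$.
- At most ${\rm rank}(1-\Gamma)$ singular values of $X$ lie below $1/2$.

### 5. Rounding to an isometry

Write $X=\mathcal J|X|$ with $\mathcal J$ an isometry, which is possible because $d'\le d$. For Hermitian matrices $\mathcal K,\mathcal X$ and a Lipschitz function $F$,

$$\|[\mathcal K,F(\mathcal X)]\|_2\le{\rm Lip}(F)\,\|[\mathcal K,\mathcal X]\|_2 .$$

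This is seen entry by entry in an eigenbasis of $\mathcal X$. We take

$$\mathcal K=H_0\oplus H_{\rm unit},\qquad\mathcal X=\begin{pmatrix}0&X^\dagger\\X&0\end{pmatrix},\qquad F(y)=\max\big(-1,\min(1,2y)\big).$$

It follows that $X_F=\mathcal J\min(2|X|,1)$ satisfies $\|H_{\rm unit}X_F-X_FH_0\|_2\le C/T$.

The difference $\mathcal J-X_F$ has norm at most 1 and rank at most ${\rm rank}(1-\Gamma)$. By Eq. (A3), $\|\mathcal J-X_F\|_2\le C\sqrt\mu\,T^{-5}$. Both Hamiltonians have norm at most $C\mu$, and $\mu\le T^2$. Replacing $X_F$ with $\mathcal J$ therefore adds at most $C\mu^{3/2}T^{-5}\le CT^{-2}$ to the error. This proves Eq. (9). ∎

## Appendix B: Absence of revivals

We prove Lemma 1. The first two conditions for admissibility hold for large $C$ and $T$, so only Eq. (4) remains.

### 1. Reduction to independent probes

Choose intervals $\Lambda_1,\dots,\Lambda_p$ of $w$ sites each. Let their extensions $I_k$ by $\rho$ sites on each side be disjoint subsets of $M$. Suppose that Eq. (2) holds at distance $\rho$ for $|t|\le|s|$.

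The normalized partial trace is an orthogonal projection, so $\Phi_{M,\Omega}\le\Phi_{\cup_k\Lambda_k,\Omega}$. Consider a Pauli string on $\Lambda_k$, and replace its evolution under $H_\Omega$ by that under $H_{I_k}$. By Duhamel's formula and the Pauli expansion of the two bonds leaving $I_k$, the mean error is at most $6w|s|T^{-20}$.

After these replacements Eq. (3) factorizes, and the factors are independent. Hence

$$\mathbb E\,\Phi_{M,\Omega}(s)\le\prod_{k=1}^p\mathbb E\,\Phi_{\Lambda_k,I_k}(s)+6T^{-17}.\tag{B1}$$

### 2. Free fermions

For family (b) we use the Jordan–Wigner solution [21]. Even Pauli strings on an interval, meaning those that commute with $\prod_j\sigma^z_j$, are the even monomials in the Majorana operators of that interval. The Majorana operators evolve by an orthogonal matrix $O(t)$.

On the infinite chain, the one-particle propagator has entries of modulus $|J_{j-k}(t)|$, where $J_n$ is a Bessel function. Boundaries at distance $\rho\ge C|t|$ change these entries by at most $e^{-\rho}$, as the Taylor series shows. Stationary phase gives $J_n(t)^2\le C/|t|$ for $|n|\le|t|/2$.

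Let $\Lambda$ be an interval at such a distance from the boundaries, with $|\Lambda|\le|t|/2$. The singular values $\chi_k$ of the block $O_\Lambda(t)$ then satisfy

$$\sum_k\chi_k^2\le C|\Lambda|^2/|t| .\tag{B2}$$

### 3. Single-site probes

Let $\Lambda$ be a single site, let $I$ be centered on it with radius $\rho\ge1$, and abbreviate $\Phi=\Phi_{\Lambda,I}$. By Eq. (3),

$$1-\Phi(s)=\tfrac18\sum_{\mathcal P}\|\mathcal P(s)-\mathcal P\|_2^2 .$$

Thus $\sqrt{1-\Phi}$ is even and subadditive in $s$. We claim that, for some constant $\gamma>0$,

$$\mathbb E\,\Phi(s)\le1-\gamma\qquad(|s|\ge1).\tag{B3}$$

For family (b) we only need this for $\rho\ge C(|s|+\ln T)$. The autocorrelation of $\sigma^z$ is then $J_0(s)^2<0.6$, up to a vanishing error. This proves the claim.

For families (a) and (c), fix a small $\epsilon$. By the Lieb–Robinson bound, we may shrink $I$ to a centered interval $I'$ with $|I'|\le C|s|\ln(1/\epsilon)$, changing $\Phi$ by at most $\epsilon$. We then deform the couplings in $I'$. If a deformation $\omega\mapsto\omega'$ changes the probability density by at most $1/2$ in total variation, every $F\ge0$ satisfies

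$$2\,\mathbb EF\ge\tfrac12\inf_\omega\,[F(\omega)+F(\omega')],\tag{B4}$$

where the infimum runs over the allowed couplings.

For family (a), let $c_+=2\,\overline{\rm tr}(\sigma^+(s)\sigma^-)$. Then $|c_+|\le1$ and $1-\Phi\ge(1-{\rm Re}\,c_+)/2$. Since $S^z$ is conserved, raising all fields in $I'$ by $u/|s|$ multiplies $c_+$ by $e^{\pm iu}$. For $u=\min(1,W|s|/|I'|)$, the total variation is at most $1/2$. Equation (B4) yields

$$\mathbb E(1-\Phi)\ge\tfrac14\big(1-\cos(u/2)\big)\ge cu^2 .$$

For family (c), multiplying all $\lambda_j$ in $I'$ by $1+u/|s|$ replaces $|s|$ with $|s|+u$. The total variation is at most $1/2$ if $u\le\delta|s|/(2|I'|)$. Some Pauli matrix on $\Lambda$ has $\|[H_{I'},\sigma]\|_2\ge\kappa$. Taylor's theorem then gives $1-\Phi(u)\ge cu^2$ for $u$ below a constant $u_0$. By subadditivity,

$$[1-\Phi(|s|)]+[1-\Phi(|s|+u)]\ge\tfrac12[1-\Phi(u)] .$$

With $u=\min(u_0,\delta|s|/(2|I'|))$, Eq. (B4) again yields $\mathbb E(1-\Phi)\ge cu^2$.

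In both cases $u\ge c/\ln(1/\epsilon)$. For the original interval we obtain $\mathbb E(1-\Phi)\ge c/\ln^2(1/\epsilon)-\epsilon$, which is positive for a small fixed $\epsilon$. This proves Eq. (B3).

For $|s|\le1$, we apply Eq. (B3) at the time $\lceil1/|s|\rceil s$. Subadditivity gives $\mathbb E(1-\Phi(s))\ge\gamma s^2/4$. With $p=\lfloor\mu/(2\rho+1)\rfloor$ probes, Eq. (B1) becomes

$$\mathbb E\,\Phi_{M,\Omega}(s)\le\exp\big[-\tfrac14\gamma p\min(1,s^2)\big]+6T^{-17}.\tag{B5}$$

For part (ii) of the lemma, take $\rho=\min(\rho_T,\lceil C(|s|+\ln T)\rceil)$. The exponent in Eq. (B5) has modulus at least $c\sqrt\mu/\ln T$ for $s_0\le|s|\le1$, and at least $c\mu/\rho_T$ for $|s|\ge1$. Both exceed $13\ln T$ for the stated $\mu$. This proves (ii).

For part (i), take $\rho=\lceil C(|s|+\ln T)\rceil$. The same estimate proves Eq. (4) for $|s|\le T/\ln^2T$.

### 4. Block probes

It remains to treat $T/\ln^2T\le|s|\le T$ in part (i). We take $\rho=\lceil CT\rceil$.

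For family (a), let $w=\lceil T\rceil$. The sum in Eq. (3) is a trace over the operators on $\Lambda$. We evaluate it in the orthonormal basis $e=2^{w/2}|\beta\rangle\langle\beta'|$, where $\beta,\beta'$ are spin configurations. The fraction of basis elements that change $S^z$ by a given amount $q$ is $4^{-w}\binom{2w}{w+q}\le w^{-1/2}$.

Each autocorrelation $\overline{\rm tr}(e(s)e^\dagger)$ has modulus at most 1. For $q\neq0$, raising all fields in $I$ by $\pi/|qs|$ reverses its sign. The modulus of its average is therefore at most the total variation of this shift, which is at most $\pi|I|/(2W|qs|)$. Summing over $q$ gives

$$\mathbb E\,\Phi_{\Lambda,I}(s)\le\frac1{\sqrt w}\Big[1+\frac{\pi|I|(1+\ln w)}{W|s|}\Big]\le T^{-1/3}$$

for large $T$. Forty such probes fit into $\mu=\lceil CT\rceil$ sites if $C$ is large enough, and Eq. (B1) gives Eq. (4).

For family (b), take a single probe with $w=\lfloor\sqrt{|s|}\rfloor$. Averaging over only the even strings in Eq. (3) projects onto a larger space, so it gives an upper bound. The autocorrelation of a Majorana monomial is a principal minor of $O_\Lambda$. Therefore, by Eq. (B2),

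$$\Phi_{\Lambda,I}\le4^{-w}\big[\det(1+O_\Lambda)+\det(1-O_\Lambda)\big]\le2\cdot4^{-w}\prod_k(1+\chi_k)\le2\cdot4^{-w}e^{C\sqrt w}.$$

This is below $T^{-13}$ for large $T$, which completes the proof. ∎

## Appendix C: Lower bound for the XX chain

We prove Theorem 2. The argument is of random-access-code type [22]. Slow l-bits would store information locally, whereas the XX dynamics removes it.

Let $t=C_1\ell$, with $C_1$ a large constant. Take a first-layer block $\Lambda$ at distance at least $Ct$ from the ends of the chain. Let $\Lambda^+$ be its extension by $\ell/2$ sites on each side. All $\tilde\tau_j$ with $j\in\Lambda$ are supported in $\Lambda^+$.

Encode a uniformly random string $a\in\{\pm1\}^\Lambda$ in the state

$$\rho_a=2^{-N}\prod_{j\in\Lambda}(1+a_j\tilde\tau_j).$$

Evolve for time $t$ and measure these $\tilde\tau_j$. Bit $j$ is read incorrectly with probability

$$p_j=\tfrac14\|\tilde\tau_j(t)-\tilde\tau_j\|_2^2\le\tfrac14t^2\|[H,\tilde\tau_j]\|_2^2 .\tag{C1}$$

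The input bits are independent. The mutual information between input and outcome is therefore at least $\ell\,[\ln2-h_{\rm bin}(\bar p)]$, where $\bar p$ is the mean of the $p_j$ and $h_{\rm bin}$ is the binary entropy.

To bound this information from above, average $\rho_a$ with its image under the total parity $\prod_j\sigma_j^z$. Parity is conserved, so this raises the entropy of the evolved reduced state on $\Lambda^+$ by at most $\ln2$.

The averaged state is $2^{-N}\sum_Fr_F\gamma_F$. Here $\gamma_F$ runs over the even Majorana monomials on $\Lambda^+$, and $|r_F|\le1$. We choose the Majorana basis from the singular vectors of $O_{\Lambda^+}(t)$. Evolution followed by restriction to $\Lambda^+$ then maps $\gamma_F$ to $\prod_{k\in F}\chi_k$ times the corresponding monomial in a second orthonormal basis. The purity of the reduced state is thus at most

$$2^{-2\ell}\prod_k(1+\chi_k^2)\le2^{-2\ell}\exp\Big(\sum_k\chi_k^2\Big).$$

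The von Neumann entropy is at least minus the logarithm of the purity. Holevo's bound [23] and Eq. (B2) therefore give

$$\ell\,[\ln2-h_{\rm bin}(\bar p)]\le\ln2+\sum_k\chi_k^2\le\ln2+\frac{C\ell}{C_1}\le\frac\ell2\ln2$$

for $\ell\ge4$ and large $C_1$. Hence $\bar p\ge0.1$, and Eq. (C1) yields

$$\sum_{j\in\Lambda}\|[H,\tilde\tau_j]\|_2^2\ge\frac{0.4}{C_1^2\,\ell}.$$

For $N\ge C\ell$, at least half of the $N/\ell$ blocks are far enough from the ends. Summing over them gives $f\ge cN/\ell^2$. Equation (7) then gives $\Delta H^2\ge cN/\ell^3$. ∎
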